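\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\D}{\mathfrak{D}_4}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\bt}{\mathrm{bot}}

\begin{document}

\title{Asymptotic Enumeration of Symmetry Classes of Polyominoes in the Square Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each subgroup $H$ of the group $\D$ of the square determines a class of $H$-symmetric polyominoes. For convex polyominoes of area $n$, we find an asymptotic equivalent, with an explicit constant, for every one of these classes. In particular, the number of convex polyominoes having some symmetry has exact order $\mu^{n/2}$, where $\mu=2.309\ldots$ is the growth constant of convex polyominoes. The previous bound was $O(\mu^{3n/4})$. We show that a square root bound also holds uniformly when both area and perimeter are prescribed. Finally we drop convexity. For polyominoes without holes, the growth constant of the class of $H$ is the $|H|$-th root of that of the whole family. When holes are allowed, we prove this for groups of rotations and obtain weaker bounds for reflections.
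\end{abstract}

\renewcommand\abstractname{R\'esum\'e}
\begin{abstract}
Nous donnons un \'equivalent asymptotique, selon l'aire, pour chaque classe de sym\'etrie de polyominos convexes, ainsi qu'une majoration uniforme lorsque l'aire et le p\'erim\`etre sont fix\'es. Nous d\'eterminons aussi la constante de croissance de chaque classe de sym\'etrie de polyominos sans trou. Pour les polyominos quelconques, nous r\'eglons le cas des rotations et obtenons un encadrement dans celui des r\'eflexions.
\end{abstract}

\section{Introduction}

A polyomino is a finite edge-connected set of cells of the square lattice, taken up to translation. It is \emph{convex} if all its rows and columns are connected. When polyominoes may also be rotated or turned over, Burnside's Lemma expresses their number in terms of the \emph{symmetry classes}, which are the sets of polyominoes fixed by the subgroups of $\D$. We write $r$ for the quarter turn, $h$ and $v$ for the reflections in the horizontal and vertical axes, and $d_1$ and $d_2$ for the reflections in $y=-x$ and $y=x$.

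By the work of Klarner and Rivest \cite{KR} and Bender \cite{Ben}, the number $c_n$ of convex polyominoes of area $n$ is asymptotic to a constant times $\mu^n$, with $\mu=2.30913\ldots$. Leroux, Rassart and Robitaille \cite{LRR} computed generating series for the symmetry classes of convex polyominoes. They also proved that the number $\overline c_n$ of asymmetric ones satisfies $\overline c_n\sim c_n$, by estimates which give $c_n-\overline c_n=O(\mu^{3n/4})$. Their enumeration was extended to parallelogram polyominoes \cite{LR} and to the honeycomb lattice \cite{GL}, and area limit laws for symmetric parallelogram polyominoes were found in \cite{SRT}. For unrestricted polyominoes, the symmetry classes have been counted by computer up to area $72$ \cite{SKU}. None of these works determines the order of growth, by area, of the symmetry classes of convex polyominoes.

In this paper we determine it for all of them. Let $f_H(n)$ be the number of convex polyominoes of area $n$ fixed by $H$. Our main result is summarized in Table~\ref{tab}. It implies that $c_n-\overline c_n$ is asymptotic to $5.4306\,\mu^{n/2}$ for even $n$ and to $4.2840\,\mu^{n/2}$ for odd $n$. Along the way we find exact formulas for three of the classes, in terms of partitions, Dyson's rank and two mock theta functions.

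\begin{table}[ht]
\centering
\renewcommand\arraystretch{1.35}
\begin{tabular}{|c||c|c|}
\hline
$H$ & $n$ even & $n$ odd\\ \hline\hline
$\langle r^2\rangle$ & $4.4818\,\mu^{n/2}$ & $2.1420\,\mu^{n/2}$\\ \hline
$\langle d_1\rangle,\langle d_2\rangle$ & $0.4744\,\mu^{n/2}$ & $1.0710\,\mu^{n/2}$\\ \hline
$\langle d_1,d_2\rangle$ & $5.84\,\mu_0^{n/2}$ & $6.68\,\mu_0^{n/2}$\\ \hline
$\langle h\rangle,\langle v\rangle$ & \multicolumn{2}{c|}{$\frac18\,6^{-1/4}n^{-3/4}e^{\pi\sqrt{2n/3}}$}\\ \hline
$\langle h,v\rangle$ & $6^{-1/4}n^{-3/4}e^{\pi\sqrt{n/6}}$ & $(8n)^{-1/2}e^{\pi\sqrt{n/6}}$\\ \hline
$\langle r\rangle$ & \multicolumn{2}{c|}{$\frac12\,6^{-1/4}n^{-3/4}e^{\pi\sqrt{n/6}}$}\\ \hline
$\D$ & $6^{-1/4}n^{-3/4}e^{\pi\sqrt{n/24}}$ & $(2n)^{-1/2}e^{\pi\sqrt{n/24}}$\\ \hline
\end{tabular}
\caption{\small Asymptotic equivalents of $f_H(n)$, with $\mu_0\approx1.23729$. The last two classes are empty unless $n\equiv0,1\pmod 4$. The decimals are rounded values of explicit series.}
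\label{tab}
\end{table}

We then go beyond this setting in two directions. First, if there are $c$ convex polyominoes with a given area \emph{and} a given perimeter, then $O(\sqrt c\,(1+\log c)^{5/2})$ of them are symmetric, uniformly over the whole range of the two parameters. Second, we remove convexity. For polyominoes without holes, that is self-avoiding polygons counted by area, we obtain the exact growth constant of every symmetry class. For arbitrary polyominoes we obtain it for the groups of rotations. For a reflection we only show that the count lies between $\lambda^{n/2+o(n)}$ and $\lambda^{5n/8}$, where $\lambda$ is Klarner's constant, and this gap remains open.

Several of our tools are borrowed. We adapt the trisection of convex polyominoes of \cite{KR}, the renewal decomposition used by Kesten \cite{Kes} for self-avoiding walks, and Flajolet's continued fractions for paths \cite{Fla}. The upper bounds for reflections rest on the exchange of halves familiar from reflection positivity \cite{FILS}.

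Section 2 collects the estimates on partitions and the decomposition of convex polyominoes that we need. Sections 3, 4 and 5 deal with rotations, with horizontal and vertical reflections, and with diagonal reflections. The consequences for congruence-type and asymmetric polyominoes are drawn in Section 6, which also contains the uniform bound. Non-convex polyominoes are the subject of Section 7. The constants are evaluated in the Appendix.

\section{Preliminaries}

Cells are identified with the points of $\mathbb Z^2$. If $H$ fixes a polyomino $P$ up to translation, then $H$ acts on $P$ by isometries fixing its centroid, which we call the \emph{centre} of $P$. We abbreviate $f_{\langle h,v\rangle}$ to $f_{hv}$, and so on. As usual, $(a;q)_k=(1-a)(1-aq)\cdots(1-aq^{k-1})$.

\subsection{Partitions}

Let $p(N)$, $p_o(N)$ and $p_{sc}(N)$ count all partitions of $N$, those into odd parts, and the self-conjugate ones. Let $p_2(N)$ and $p_{oo}(N)$ count the ordered pairs of partitions, and of partitions into odd parts, of total size $N$. These functions vanish unless $N$ is a non-negative integer. The following estimates are classical (see \cite{HR} and \cite[Ch.~6]{And}):
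\begin{gather}
p(N)\sim\frac{e^{\pi\sqrt{2N/3}}}{4\sqrt3\,N},\qquad
p_o(N)\sim\frac{e^{\pi\sqrt{N/3}}}{4\cdot3^{1/4}N^{3/4}},\qquad
p_{sc}(N)\sim\frac{e^{\pi\sqrt{N/6}}}{2\cdot24^{1/4}N^{3/4}},\label{part1}\\
p_{oo}(N)\sim\frac{e^{\pi\sqrt{2N/3}}}{4\cdot6^{1/4}N^{3/4}},\qquad
p_2(N)=O\big(N^{-5/4}e^{2\pi\sqrt{N/3}}\big).\label{part2}
\end{gather}
The \emph{rank} of a partition is its largest part minus its number of parts. The empty partition has rank $0$. Let $p(N;k)$ count the partitions of $N$ of rank $k$.

\begin{lemma}\label{laplace}
Let $a(N)\sim CN^{-\alpha}e^{\beta\sqrt N}$ with $C,\beta>0$, and $a(N)=0$ for $N<0$. If $u(j)=\gamma j^2+\gamma'j$ takes integer values and $\gamma>0$, then
\[
\sum_{j\in\mathbb Z}a(N-u(j))\sim a(N)\Big(\frac{2\pi\sqrt N}{\beta\gamma}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Uniformly for $|j|\le N^{1/3}$ we have $a(N-u(j))/a(N)\sim\exp(-\beta\gamma j^2/(2\sqrt N))$. These terms form a Riemann sum for a Gaussian integral. The other terms contribute $a(N)\,O(e^{-\eta N^{1/6}})$ for some $\eta>0$.
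\end{proof}

\begin{lemma}\label{ties}
We have $p(N;k)=o(p(N))$, uniformly in $k$. Among the pairs counted by $p_{oo}(N)$, the number whose two largest parts are equal is $o(p_{oo}(N))$.
\end{lemma}

\begin{proof}
Fix $J$. All but $p(N)-p(N-2J-1)=o(p(N))$ partitions of $N$ have more than $2J$ parts equal to $1$. Take such a partition of rank $k$ and an integer $j$ with $1\le j\le J$. Delete $2j$ ones and add $2j$ to a largest part. The new rank is $k+4j$, so both $j$ and the partition can be recovered. Hence $p(N;k)\le p(N)/J+o(p(N))$, and $J$ is arbitrary. For pairs, apply the same operation to the first partition, and read $j$ from the difference of the largest parts.
\end{proof}

\subsection{Parallelogram polyominoes and paths}

A \emph{parallelogram} polyomino is a convex polyomino containing the South-West and North-East corners of its bounding rectangle. It meets the successive lines $x+y=\mathrm{const}$ in segments. From one segment to the next, each of the two ends moves North or East. The length therefore rises by one, falls by one, or stays the same in one of two ways.

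This gives the classical bijection (see \cite{DV}) with paths on the positive integers from level $1$ to level $1$, having up steps, down steps and flat steps of two colours. The area is the sum of the levels visited. The reflection $d_2$ exchanges the colours, $r^2$ reverses the path, and $d_1$ does both. In particular, the $d_2$-symmetric parallelograms are the paths without flat steps.

We treat two cases at once. An \emph{$\varepsilon$-polyomino} is any convex polyomino if $\varepsilon=2$, and a $d_2$-symmetric one if $\varepsilon=0$. In both cases the paths have $\varepsilon$ colours of flat steps. The objects below depend on $\varepsilon$, which we show as an index when necessary.

Let $G_k(q)$ be the area series of the paths from level $k$ to level $k$ that never go below $k$. Cutting at the returns to $k$ gives
\begin{equation}\label{cf}
G_k=\frac{q^k}{1-q^k(\varepsilon+G_{k+1})}.
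\end{equation}
Put $I=q(\varepsilon+G_2)$, so that $G_1=q/(1-I)$. Put also $U_1=1$ and $U_k=G_2G_3\cdots G_k$. Cutting at the last visit to each level shows that the paths from $1$ to $k$ have series $G_1U_k$. An \emph{arch} is a path from $1$ to $1$ that leaves level $1$ at its first step and returns only at its last. Arches have series $q^2G_2$. Let $R\le1$ be the radius of convergence of $G_2$.

\begin{lemma}\label{pole}
The equation $I(q)=1$ has a root $\rho=\rho_\varepsilon$ in $(0,R)$. This simple root is the only one in some disc $|q|\le R'$ with $\rho<R'<R$. For every $A$, the series $\sum_k|U_k(q)|A^k$ converges uniformly on compact subsets of $|q|<R$. Moreover $\rho_2<1/2$ and $\rho_0>3/4$.
\end{lemma}

\begin{proof}
Let $q>0$ satisfy $(2+\varepsilon)q^k\le1$. Bound the height of the paths and apply downward induction in (\ref{cf}). This gives $G_k(q)\le1$. Since $k$ can be taken arbitrarily large, (\ref{cf}) shows that $G_2$ is meromorphic in $|q|<1$.

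It follows that $I(q)\to\infty$ as $q\uparrow R$. This is Pringsheim's theorem if $R<1$, and it follows from the integrality of the coefficients if $R=1$. So $\rho$ exists, and $I'(\rho)>0$. The series $I$ has non-negative coefficients and contains $q^3$ and $q^8$. Hence $|I(q)|<1$ for $|q|\le\rho$, $q\ne\rho$, which gives $R'$.

Raising a path by $k-2$ levels shows that $|G_k(q)|\le|q|^{k-2}G_2(|q|)$. This proves the claim on $U_k$.

For $\varepsilon=2$ we have $I(q)>2q$, so $\rho_2<1/2$. For $\varepsilon=0$, the quantities $a_k=q^kG_{k+1}$ satisfy $a_k=q^{2k+1}/(1-a_{k+1})$. At $q=3/4$ we have $q^5<1/4$, so the same induction gives $a_2\le1/2$. Thus $I=a_1\le2q^3<1$.
\end{proof}

\subsection{Nodes of convex polyominoes}

Order the cells coordinatewise. A \emph{node} of $P$ is a cell of $P$ comparable with every cell of $P$. An \emph{antinode} is a cell that becomes a node after the reflection $v$. The nodes form a chain, and in a parallelogram they are the visits of the path to level $1$. A \emph{head} is an $\varepsilon$-polyomino that has a least cell and no other node. Let $K(q)$ be the sum of $q^{\mathrm{area}-1}$ over all heads, the single cell included.

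Suppose that an $\varepsilon$-polyomino has a node. Cutting it at its first and last nodes gives a head turned by $180^\circ$, a parallelogram, and a head. If $\varepsilon=0$, the reflection $d_2$ preserves the chain of nodes, so it fixes each node and each of the three pieces. Conversely, any three such pieces, glued at their extreme cells, form an $\varepsilon$-polyomino with these first and last nodes. Hence
\begin{equation}\label{nodes}
\text{the $\varepsilon$-polyominoes having a node have series } K^2G_1 .
\end{equation}

We must show that the polyominoes with neither a node nor an antinode are negligible. Call a family \emph{thin} if it has $e^{O(\sqrt n)}$ members of area $n$. The convex polyominoes in which some row meets every column form a thin family. Indeed, the column heights above and below that row are unimodal sequences, and each is described by two partitions and a position. In particular the \emph{stacks}, whose columns (or rows) increase under inclusion, form a thin family.

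For a convex polyomino $P$, we use the following notation:
\begin{itemize}
\item $\tp(x)$ and $\bt(x)$ are the ordinates of the ends of column $x$;
\item $x_0$ is the least abscissa in the bottom row, and $x_1$ is the greatest abscissa in the top row;
\item $y_0$ is the least ordinate in the first column, and $y_1$ is the greatest ordinate in the last column.
\end{itemize}
Then $\tp$ weakly increases up to $x_1$ and weakly decreases afterwards, while $\bt$ weakly decreases up to $x_0$ and weakly increases afterwards.

We call $P$ \emph{rising} if $x_0\le x_1$ and $y_0\le y_1$, and \emph{falling} if $vP$ is rising. A rising polyomino is \emph{primitive} if none of its nodes lies strictly inside the rectangle $B=[x_0,x_1]\times[y_0,y_1]$. Heads are primitive, and so are the rising polyominoes without nodes.

\begin{lemma}\label{gap}
\textup{(a)} The convex polyominoes that are neither rising nor falling form a thin family. So do those that have both a node and an antinode.

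\textup{(b)} The series of primitive $\varepsilon$-polyominoes has radius of convergence at least $R$. For those fixed by $r^2$ or by $d_1$, the radius is at least $\sqrt R$.
\end{lemma}

\begin{proof}
(a) After applying $v$ if necessary, we have $x_0\le x_1$. The columns to the left of $x_0$ then form a stack, and so do those to the right of $x_1$. If $P$ is not rising, then $\bt(x)\le y_1<y_0\le\tp(x)$ for $x_0\le x\le x_1$. So these middle columns all meet one row, and $P$ consists of three pieces taken from thin families.

A node and an antinode are comparable both before and after applying $v$. They therefore share a row or a column, say a row. A cell strictly to the left of both is weakly below that row and weakly above it, so it lies in it. The same holds on the right. Thus that row meets every column.

(b) Let $P$ be primitive and put $M=P\cap B$. The part of $P$ outside $B$ is a union of four stacks, so there are $e^{O(\sqrt n)}$ choices for it. On $[x_0,x_1]$ both $\tp$ and $\bt$ weakly increase, with $\tp\ge y_0$ and $\bt\le y_1$. Hence $M$ is a parallelogram with bounding rectangle $B$. If $r^2$, $d_1$ or $d_2$ fixes $P$, it also fixes $B$ and $M$.

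We claim that a node $(a,b)$ of $M$ lying strictly inside $B$ would be a node of $P$. Suppose that $(x,y)\in P$ with $x<a$ and $y>b$. Put $x'=\max(x,x_0)<a$ and $y'=\min(y,y_1)>b$. Then
\[
\bt(x')\le\bt(a)\le b<y'\le\tp(x)\le\tp(x').
\]
So $(x',y')$ is a cell of $M$ not comparable with $(a,b)$, a contradiction. The case $x>a$, $y<b$ follows by exchanging the coordinates.

All the nodes of $M$ therefore lie on the sides of $B$. Up to the last node on the left or bottom side, $M$ is a straight bar. It is also a straight bar from the first node on the right or top side onwards. Between these two bars there is at most one flat step or one arch. So $P$ is determined by at most one arch and $e^{O(\sqrt n)}$ further choices. This proves the first assertion.

If $r^2$ or $d_1$ fixes $P$, it fixes the arch. The arch is then determined by its first half and possibly a central flat step. The series of such arches is dominated by $q^2\sum_{k\ge2}U_k(q^2)(q^{-k}+\varepsilon)$, which converges for $|q|<\sqrt R$ by Lemma~\ref{pole}.
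\end{proof}

In particular $K$ is analytic for $|q|<R$. We can now define the positive constants
\begin{equation}\label{const}
\delta=\frac{K(\rho)}{I'(\rho)},\qquad
\alpha(n)=\sum_{k\equiv n\ (\mathrm{mod}\ 2)}U_k(\rho)\rho^{-k/2},\qquad
\beta=\sum_{k\ge1}U_k(\rho),
\end{equation}
and the series
\[
S(q)=K(q^2)G_1(q^2)\sum_{k\ge1}U_k(q^2)q^{-k},\qquad
T(q)=K(q^2)G_1(q^2)\sum_{k\ge1}U_k(q^2).
\]
We write $u_n\simeq w_n$ when $u_n/w_n=1+O(\theta^n)$ for some $\theta<1$.

\begin{lemma}\label{coef}
We have $[q^n]S\simeq\delta\,\alpha(n)\rho^{-n/2}$. For even $n$ we have $[q^n]T\simeq\delta\beta\rho^{-n/2}$, and for odd $n$ we have $[q^n]T=0$.
\end{lemma}

\begin{proof}
Separate the even and odd values of $k$ and put $z=q^2$. By Lemmas~\ref{pole} and~\ref{gap}, the only singularity in $0<|z|\le R'$ is the simple pole of $G_1(z)$ at $\rho$. Its principal part is $I'(\rho)^{-1}(1-z/\rho)^{-1}$. Subtract the resulting polar term and apply Cauchy's estimate.
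\end{proof}

By Lemma~\ref{gap}(a), outside a thin family every convex polyomino is of exactly one of the following \emph{three kinds}:
\begin{enumerate}
\item it has a node;
\item it has an antinode;
\item it has neither, and it is primitive or the mirror image of a primitive polyomino.
\end{enumerate}
With (\ref{nodes}) and Lemma~\ref{gap}(b), this gives $c_n\simeq2\delta_2^2I_2'(\rho_2)\rho_2^{-n}$, where $I_2$ is the series $I$ for $\varepsilon=2$. Thus $\mu=1/\rho_2$. We put $\mu_0=1/\rho_0$. Lemma~\ref{pole} gives
\begin{equation}\label{mu0}
1<\mu_0<4/3<\sqrt2<\sqrt\mu .
\end{equation}

\section{Rotational symmetry classes}

\subsection{Quarter turn}

An $r$-symmetric convex polyomino is a square with four copies of a Ferrers diagram removed from its corners. It is shown in \cite[Section 3.1]{LRR} that, for a square of side $m\ge2$, these polyominoes have area series
\begin{equation}\label{lrr}
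q^{m^2}\sum_{i=0}^{m-2}q^{-4i}\genfrac[]{0pt}{}{m-2}{i}_{q^{-4}}.
\end{equation}
The sum over $m$ turns out to have a simple form.

\begin{prop}\label{quarter}
For $n\ge1$,
\[
f_r(n)=\frac12\sum_{k\in\mathbb Z}\Big(p\Big(\frac{n-k^2}{4}\Big)-p\Big(\frac{n-k^2}{4};k\Big)\Big).
\]
For $n\equiv0,1\pmod4$, we have $f_r(n)\sim\frac12\,6^{-1/4}n^{-3/4}e^{\pi\sqrt{n/6}}$.
\end{prop}

\begin{proof}
Put $Q=q^4$ and $k=m-2i$. We have
\[
\genfrac[]{0pt}{}{m-2}{i}_{1/Q}=Q^{-i(m-2-i)}\genfrac[]{0pt}{}{m-2}{i}_{Q}
\quad\text{and}\quad m^2-4i(m-1-i)=k^2+4i .
\]
So the term of index $i$ in (\ref{lrr}) equals $q^{k^2}Q^i\genfrac[]{0pt}{}{m-2}{i}_Q$. Apart from the factor $q^{k^2}$, this counts by size, in the variable $Q$, the partitions with largest part $i$ and at most $m-1-i$ parts. These are the partitions with largest part $i$ and rank at least $1-k$. The single cell supplies the missing case of the empty partition with $k=1$.

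Hence $f_r(n)$ counts the pairs $(k,\tau)$ with $k^2+4|\tau|=n$ and $k+\mathrm{rank}\,\tau>0$. Negating $k$ and conjugating $\tau$ changes the sign of $k+\mathrm{rank}\,\tau$. So these pairs are half of those for which it is non-zero, which is the stated formula.

By Lemma~\ref{ties}, the rank terms are negligible. Write $n=4N+e$ and $k=2j+e$, with $e\in\{0,1\}$. Lemma~\ref{laplace} gives $\sum_jp(N-j^2-ej)\sim(6N)^{1/4}p(N)$, and we conclude by (\ref{part1}).
\end{proof}

For $n=1,4,5,8,9$ the formula gives $1,1,1,2,2$, in agreement with the tables of \cite{LRR}.

\subsection{Half turn}

\begin{prop}\label{half}
We have
\[
f_{r^2}(n)\simeq
\begin{cases}
2\delta_2\,(\alpha_2(n)+2\beta_2)\,\mu^{n/2}&\text{if $n$ is even,}\\
2\delta_2\,\alpha_2(n)\,\mu^{n/2}&\text{if $n$ is odd.}
\end{cases}
\]
\end{prop}

\begin{proof}
Take $\varepsilon=2$. An $r^2$-symmetric convex polyomino with a node consists of two copies of one head and a parallelogram whose path is a palindrome. The first half of this path goes from level $1$ to some level $k$. Either the two halves share their central level, which gives a factor $q^{-k}$, or they are joined by a flat step of either colour. The series of these polyominoes is therefore $S+2T$.

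The reflection $v$ shows that those with an antinode have the same series. By Lemma~\ref{gap}(b), those of the third kind have a series with radius at least $\sqrt{R_2}>\sqrt{\rho_2}$. Now apply Lemma~\ref{coef}.
\end{proof}

\section{Horizontal and vertical symmetry classes}

\subsection{One axis}

\begin{prop}
We have $f_h(n)=f_v(n)\sim\frac18\,6^{-1/4}n^{-3/4}e^{\pi\sqrt{2n/3}}$.
\end{prop}

\begin{proof}
A $v$-symmetric convex polyomino is given by its sequence of row lengths. This is any unimodal sequence whose terms all have the same parity. Cut it just before its first maximal term. We obtain a pair of partitions in which the first has a strictly smaller largest part than the second.

In the odd case there are asymptotically $p_{oo}(n)/2$ such pairs, by symmetry and Lemma~\ref{ties}. In the even case there are at most $p_2(n/2)$, which is negligible by (\ref{part2}).
\end{proof}

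Bringmann and Lovejoy \cite{BL} obtained the same equivalent for odd unimodal sequences with a marked peak.

\subsection{Both axes, and the full group}

We use two third order mock theta functions, in the forms
\[
\omega(q)=\sum_{m\ge0}\frac{q^m}{(q;q^2)_{m+1}}=\sum_{k\ge0} w_kq^k,\qquad
\nu(-q)=\sum_{a\ge0}q^a(-q;q^2)_a=\sum_{N\ge0} b_Nq^N .
\]
They are related by Watson's identity (see \cite{Wat} and \cite[\S26]{Fine})
\begin{equation}\label{watson}
\nu(-q)=q\,\omega(q^2)+(-q^2;q^2)_\infty\sum_{j\ge0}q^{j(j+1)} .
\end{equation}

\begin{prop}
For positive areas,
\[
\begin{aligned}
f_{hv}(2k)&=2p_o(k)+p(k/2),&\qquad f_{hv}(2k+1)&=w_k,\\
f_{\D}(4N)&=p_{sc}(N),& f_{\D}(4N+1)&=b_N .
\end{aligned}
\]
The equivalents of $f_{hv}$ and $f_{\D}$ are those listed in Table~\ref{tab}.
\end{prop}

\begin{proof}
Consider an $hv$-symmetric convex polyomino. If its height is even, its lower half is a partition whose parts are all odd or all even. This gives $p_o(k)+p(k/2)$ polyominoes of area $2k$. By rotation, odd height and even width give another $p_o(k)$. If both dimensions are odd, there is a central row of length $2m+1$, with the same partition into odd parts at most $2m+1$ on each side. These polyominoes have odd area and series $q\,\omega(q^2)$.

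A $\D$-symmetric convex polyomino of even width consists of four copies of a self-conjugate partition. One of width $2a+1$ consists of a cross of $4a+1$ cells and four copies of a self-conjugate partition with parts at most $a$. Such partitions have series $(-q;q^2)_a$. This proves the exact formulas.

The equivalents for even area follow from (\ref{part1}). For odd area, (\ref{watson}) gives $b_{2k+1}=w_k$. Together with Lemma~\ref{laplace}, it also gives
\[
b_{2k}=\sum_{j\ge0}p_o\big(k-j(j+1)/2\big)\sim(3k)^{1/4}p_o(k)\sim\frac{e^{\pi\sqrt{k/3}}}{4\sqrt k}.
\]
Replacing $a$ by $a+1$ shows that $b_N$ is weakly increasing. Hence $b_{2k}\le w_k\le b_{2k+2}$, and $w_k$ has the same equivalent as $b_{2k}$.
\end{proof}

\section{Diagonal symmetry classes}

\subsection{One diagonal}

A diagonally symmetric polyomino may stretch across its axis or along it. The first shape dominates.

\begin{prop}\label{diag}
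We have $f_{d_1}(n)=f_{d_2}(n)\simeq\delta_2\,\alpha_2(n)\,\mu^{n/2}$.
\end{prop}

\begin{proof}
A $d_1$-symmetric convex polyomino with a node consists of a head, its image under $d_1$, and a $d_1$-symmetric parallelogram. Since $d_1$ reverses paths and exchanges colours, a central flat step is impossible. The series is therefore $S$, with $\varepsilon=2$. By Lemma~\ref{gap}(b), the primitive $d_1$-symmetric polyominoes have a series with radius at least $\sqrt{R_2}$.

Outside a thin family, the remaining $d_1$-symmetric polyominoes are mirror images of $d_2$-symmetric ones that have a node or are primitive. By (\ref{nodes}) and Lemma~\ref{gap}(b), applied with $\varepsilon=0$, there are $O(\mu_0^n)$ of these. This is exponentially smaller than $\mu^{n/2}$ by (\ref{mu0}). Lemma~\ref{coef} completes the proof.
\end{proof}

In particular $f_{r^2}(n)\simeq2f_{d_1}(n)$ for odd $n$. This is an asymptotic counterpart of a bijection given for parallelograms in \cite{LR}.

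\subsection{Both diagonals}

\begin{prop}
We have $f_{d_1d_2}(n)\simeq2\delta_0\,\alpha_0(n)\,\mu_0^{n/2}$.
\end{prop}

\begin{proof}
These are the $0$-polyominoes fixed by $d_1$, and $v$ maps this class to itself. As in the previous proof, those with a node have series $S$, now with $\varepsilon=0$. So do those with an antinode. The third kind has radius at least $\sqrt{R_0}>\sqrt{\rho_0}$. Apply Lemma~\ref{coef}.
\end{proof}

\section{Congruence-type and asymmetric convex polyominoes}

\subsection{Given area}

Table~\ref{tab} is now established. In it, the class of any subgroup strictly containing $H$ is negligible compared with the class of $H$. The same equivalents therefore count the convex polyominoes whose stabilizer is exactly $H$. Burnside's Lemma and inclusion--exclusion also give the following.

\begin{cor}
Let $\gamma(n)=\delta_2(4\alpha_2(n)+4\beta_2)$ for even $n$, and $\gamma(n)=4\delta_2\alpha_2(n)$ for odd $n$. Then
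\[
c_n-\overline c_n\simeq\gamma(n)\mu^{n/2}.
\]
The number of convex polyominoes of area $n$ up to congruence exceeds $c_n/8$ by a quantity asymptotic to $\gamma(n)\mu^{n/2}/8$. The number up to rotation exceeds $c_n/4$ by a quantity asymptotic to $f_{r^2}(n)/4$.
\end{cor}

\begin{proof}
Only the classes of $r^2$, $d_1$ and $d_2$ have order $\mu^{n/2}$. All other non-trivial classes, including the pairwise intersections of these three, are exponentially smaller. Add the equivalents of Propositions~\ref{half} and~\ref{diag}.
\end{proof}

\subsection{Given area and perimeter}

Let $c(t,n)$ be the number of convex polyominoes with half-perimeter $t$ and area $n$. It is positive exactly when $t\ge2$ and $t-1\le n\le t^2/4$. Put $\Delta=t^2/4-n$.

\begin{lemma}\label{many}
In this range, $\sqrt\Delta=O(1+\log c(t,n))$, with an absolute constant.
\end{lemma}

\begin{proof}
We may assume $t\ge10$. Put $w=\lceil t/2\rceil$, $\ell=\lfloor t/2\rfloor$ and $j=w\ell-n=\lfloor\Delta\rfloor$. From a corner of a $w\times\ell$ rectangle we may remove any Ferrers diagram of size $j$ that fits in a $(w-1)\times(\ell-1)$ box.

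Suppose first that $j\le(w-1)(\ell-1)/2$, and put $k=\lfloor\sqrt j\rfloor\le\ell-1$. The coefficients of Gaussian polynomials are symmetric and unimodal \cite{Syl}. So there are at least as many such diagrams as there are diagrams of size $\lfloor k^2/2\rfloor$ in a $k\times k$ box. That number is at least $\binom{2k}{k}/(k^2+1)$.

Otherwise $n<(t-2)^2/8+t-1$. With $k=\lfloor t/10\rfloor$ we then have $t-k-1\le n-k\le(t-k)^2/4$. So there is a Ferrers diagram with half-perimeter $t-k$ and area $n-k$, placed with its corner cell to the South-West. Attach to this cell any path of $k$ cells going South and West. This gives $c(t,n)\ge2^k$, while $\sqrt\Delta\le t/2$.
\end{proof}

\begin{prop}\label{uniform}
There is an absolute constant $A$ with the following property. If $c=c(t,n)>0$, then at most $A\sqrt c\,(1+\log c)^{5/2}$ of these $c$ polyominoes have a non-trivial symmetry.
\end{prop}

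\begin{proof}
Place each polyomino in its bounding rectangle $[1,w]\times[1,\ell]$. Since $\Delta=(w-\ell)^2/4+(w\ell-n)$, the width takes at most $2\sqrt\Delta+1$ values, and at most $\Delta$ cells of the rectangle are missing. Up to conjugation, it suffices to count the polyominoes fixed by $g$ for $g=v,r^2,d_2$.

In each case we attach to $P$ a \emph{signature}, taking at most $\Sigma=(2\sqrt\Delta+1)(\Delta+1)^2$ values. From two polyominoes $P,P'$ with the same signature we build a polyomino $P*P'$ counted by $c$, from which $P$ and $P'$ can be recovered. If $N_\sigma$ polyominoes have signature $\sigma$, it follows that $\sum N_\sigma^2\le c$. Then $\sum N_\sigma\le\sqrt{\Sigma c}$ by the Cauchy--Schwarz inequality, and Lemma~\ref{many} finishes the proof.

\medskip\noindent\emph{The cases $g=v$ and $g=r^2$.}
Let $m=\lceil(w+1)/2\rceil$ and $m'=w+1-m$ be the central columns, which may coincide. We count only the polyominoes whose top row has a cell with $x\ge m$ and whose bottom row has a cell with $x\le m'$. This always holds if $g=v$. If $g=r^2$ it holds for $P$ or for $vP$, so we lose at most a factor $2$.

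The signature consists of $w$ and column $m$, which determines column $m'$. Let $P*P'$ have the columns $x\le m$ of $P$ and the columns $x\ge m'$ of $P'$. Its function $\tp$ weakly increases up to $m$, and from there on it is unimodal and attains $\ell$. Similarly, $\bt$ weakly decreases and then weakly increases, and it attains $1$. Consecutive columns overlap. So $P*P'$ is convex, with the same bounding rectangle. Its area is $n$, because $P$ and $P'$ have the same number of cells on each side of the central columns.

\medskip\noindent\emph{The case $g=d_2$.}
Here $w=\ell$. Since $P$ is connected, it meets the diagonal. Let $(a,a)$ and $(b,b)$ be its first and last diagonal cells, and take $(a,b)$ as the signature.

Suppose that $1\le i\le w$ and $(i,i)\notin P$. If row $i$ lies to the right of $(i,i)$, then column $i$ lies above it. By connectivity $P$ then avoids the quadrant $x,y\le i$, and so $i<a$. If row $i$ lies to the left, we get $i>b$ in the same way. Hence $P$ contains $(i,i)$ for $a\le i\le b$. Every other row or column lies on one side of the diagonal, and this side depends only on the signature.

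Let $P*P'$ agree with $P$ for $y\ge x$ and with $P'$ for $y\le x$. Each of its $w$ rows and $w$ columns is then a non-empty interval, and its area is $n$. Each half is connected, being the image of a connected set under folding. The two halves share the cell $(a,a)$.
\end{proof}

Thus the proportion of symmetric polyominoes tends to zero along every sequence of pairs $(t,n)$ for which $c(t,n)\to\infty$. The exponent $1/2$ cannot be lowered. Indeed, for each $n$ some value of $t$ carries at least $f_{r^2}(n)/n$ symmetric polyominoes, while $c(t,n)\le c_n$.

\section{Non-convex polyominoes}

A \emph{hole} of a polyomino is a finite edge-connected component of its complement. A polyomino without holes is \emph{simple}. Let $a_n$ count either all polyominoes or all simple polyominoes of area $n$. In both cases $a_n^{1/n}$ has a finite limit \cite{Kla,JW}. We denote this limit by $\lambda$ for all polyominoes and by $\lambda_s$ for simple ones. It is known that $\lambda>4$ \cite{BRS}. If $r\in H$, then $n$ is necessarily congruent to $0$ or $1$ modulo $4$, and we restrict it to these values.

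\begin{prop}\label{general}
Let $H$ be a subgroup of $\D$.
\begin{enumerate}
\item[\textup{(a)}] The number of $H$-symmetric simple polyominoes of area $n$ is $\lambda_s^{n/|H|+o(n)}$.
\item[\textup{(b)}] The number of all $H$-symmetric polyominoes of area $n$ is at least $\lambda^{n/|H|+o(n)}$, with equality if $H$ consists of rotations.
\item[\textup{(c)}] For large $n$, at most $\lambda^{5n/8}$ polyominoes of area $n$ have a non-trivial symmetry.
\end{enumerate}
\end{prop}

The proof occupies the next three subsections, in which $H$ is non-trivial.

\subsection{Lower bounds}

Fix $m$. The \emph{entry} and the \emph{exit} of a polyomino of area $m$ are the lowest cells of its first and last columns. Their difference in height takes fewer than $2m$ values. So some family $E$ of at least $a_m/(2m)$ polyominoes of our class shares the same difference.

An \emph{arm} is a horizontal bar followed, from left to right, by $k$ members of $E$. Every second member is reflected by $h$, together with its entry and exit. The bar ends next to the first entry, and each exit is joined to the next entry through one extra cell. The arm stays within vertical distance $2m$ of the bar, and it is simple if its pieces are.

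Next choose an $H$-symmetric \emph{hub}, with sides between $20m$ and $20m+3$ and with area congruent to $n$ modulo $|H|$. If $H\subseteq\langle h,v\rangle$, a rectangle will do. Otherwise take a square of side $20m$ or $20m+1$. If necessary, remove two opposite corner cells from it (when $r\notin H$) or all four (when $r\in H$).

Attach an arm to the right side of the hub, at height $5m$ above its centre, rounded to a row. Add the images of this arm under $H$. They lie in pairwise non-adjacent half-strips, so the result is an $H$-symmetric member of our class. By adjusting the bar we reach area $n$ with $k=n/(|H|(m+1))-O(m)$.

At most $O(n^2)$ sequences of pieces give translates of the same polyomino. So the lower growth rate is at least $(a_m/2m)^{1/(|H|(m+1))}$. Letting $m\to\infty$ gives the lower bounds in (a) and (b).

\subsection{Upper bounds for rotations}

Let $H$ consist of rotations, and let $P$ be $H$-symmetric. Let $P^*$ be $P$ without its central cell, if it has one. Then $H$ acts freely on $P^*$. Call $Q\subseteq P^*$ \emph{free} if it is connected and its $|H|$ images are pairwise disjoint.

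Let $Q$ be a maximal free set. Then $HQ$ is a union of components of $P^*$, since otherwise we could add a neighbouring cell to $Q$. If $P^*$ is disconnected, each of its components contains a neighbour of the central cell, and these neighbours form at most two orbits. Hence $P^*$ is the disjoint union of the images of at most two maximal free sets. So $P$ is determined by at most two polyominoes of total area $\lfloor n/|H|\rfloor$, together with their positions. This proves (b).

Suppose now that $P$ is simple. We show that a maximal free set $Q$ is simple, which proves (a) for rotations. Let $\widehat Q$ be $Q$ with its holes filled. It is connected, and it is contained in $P$ because $P$ has no hole.

Let $g\ne1$. The set $gQ$ is connected and disjoint from $Q$. It contains a cell at least as far from the centre as any cell of $Q$. A horizontal ray leading away from the centre joins this cell to infinity outside $Q$. So $gQ$ lies in the infinite component of the complement of $Q$.

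By the same argument with the roles exchanged, $Q$ avoids $g\widehat Q$. The connected set $g\widehat Q$ therefore also lies in that infinite component, and $g\widehat Q\cap\widehat Q=\emptyset$. In particular $\widehat Q$ does not contain the central cell. Thus $\widehat Q$ is free, and $\widehat Q=Q$ by maximality.

\subsection{Upper bounds for reflections}

Let $H$ contain a reflection. Up to translation there are finitely many arrangements of its mirrors. Fix one, and place each polyomino within distance $O(n)$ of the origin. The mirrors cut the plane into $|H|$ closed sectors. Folding the plane onto a sector sends adjacent cells to adjacent or equal cells.

The \emph{trace} of $P$ is the set of its cells whose centres are within distance $1/2$ of a mirror. Let $N_\sigma$ be the number of $H$-symmetric polyominoes of our class with area $n$ and trace $\sigma$. Choose one of them independently for each sector, and form the set $P'$ that agrees in each sector with the polyomino chosen for it. This set is well defined, has trace $\sigma$ and area $n$, and determines all the choices.

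By folding, the part of $P'$ in each sector is connected. A connected symmetric set crosses every mirror. If $|H|\ge4$ it does so on both sides of the centre, since $r^2\in H$. So the parts in neighbouring sectors are joined through cells of $\sigma$, and $P'$ is a polyomino. The same argument applies to the complements, and shows that $P'$ is simple if the chosen polyominoes are. Allowing for translations, we obtain
\begin{equation}\label{chess}
\sum_\sigma N_\sigma^{|H|}=O(n^2a_n).
\end{equation}

If $P$ is simple, its trace along each mirror has no gap. Indeed, two of its cells along the mirror can be joined by a path in $P$ lying on one side. This path and its reflection form a closed curve that winds once around any missing cell between them, and that cell would lie in a hole. The number of traces is therefore polynomial in $n$, and (\ref{chess}) proves (a).

For (c), it remains to treat a single reflection of an arbitrary polyomino. If the mirror is a grid line, $P$ is determined by a polyomino of area $n/2$. In the other cases we claim that there are $O(2^{n/2})$ traces up to translation.

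For a diagonal mirror, each line $x+y=\mathrm{const}$ that passes between the extreme diagonal cells of $P$, and contains no cell of the mirror, meets $P$ in at least two cells. So the trace spans at most $n/2+1$ positions.

For a vertical mirror through cell centres, write the trace as a binary word that begins and ends with $1$. A row marked $0$ contains at least two cells of $P$. A row marked $1$ and adjacent to a $0$ contains at least three. Give these letters costs $2$ and $3$, and give the other letters cost $1$. The total cost is then at most $n$. At $z=2^{-1/2}$, an inner run of ones followed by a run of zeros has cost series
\[
\Big(z^3+\frac{z^6}{1-z}\Big)\frac{z^2}{1-z^2}<0.79<1 .
\]
So the cost series of all words converges at $z$, which proves the claim.

By (\ref{chess}) and the Cauchy--Schwarz inequality, the number of polyominoes fixed by a reflection is at most $2^{n/4}\lambda^{n/2+o(n)}$. Since $2^{1/4}<\lambda^{1/8}$, part (c) follows. \hfill$\square$

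\medskip\noindent\textbf{Remark.}
We expect equality in (b) for every $H$, but we have not proved it. For a vertical mirror through cell centres, the question is whether a wall that gives weight $\sqrt\lambda\approx2.02$ to each contact adsorbs a large polyomino. Simulations \cite{HNG} place the adsorption threshold near $2.28$, which supports this expectation.

\section*{Appendix}

We indicate how to evaluate the constants (\ref{const}). No proof above depends on the decimal values. The numbers $\rho$, $I'(\rho)$ and $U_k(\rho)$ are computed from the continued fraction (\ref{cf}).

For $\varepsilon=2$, the series $KG_1$ counts the directed convex polyominoes. By Bousquet-M\'elou's formula \cite{BM}, it equals $L/J$, where
\[
J=\sum_{k\ge0}\frac{(-1)^kq^{k(k+1)/2}}{(q;q)_k^2},\qquad
L=\sum_{k\ge1}\frac{q^k}{(q;q)_k(q;q)_{k-1}}\sum_{j=0}^{k-1}(-1)^jq^{j(j-1)/2}.
\]
Hence $\delta_2=-L(\rho_2)/(\rho_2J'(\rho_2))$.

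For $\varepsilon=0$, filling the North-East corner of a head with more than one cell gives an arch. If the last peak of this arch is at level $a$, the added cells form an arbitrary non-empty self-conjugate diagram in a square of side $a-1$. Hence
\[
K=1+\sum_{a\ge2}U_{a-1}\,q^{a(a+1)/2}\Big(\prod_{i=1}^{a-1}(1+q^{1-2i})-1\Big).
\]

\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
$\varepsilon$ & $\rho$ & $I'(\rho)$ & $\delta$ & $\alpha(\text{even})$ & $\alpha(\text{odd})$ & $\beta$\\ \hline\hline
2 & 0.433062 & 3.36187 & 0.65896 & 0.71992 & 1.62530 & 1.34038\\ \hline
0 & 0.80822 & 12.93 & 1.252 & 2.334 & 2.669 & not used\\ \hline
\end{tabular}
\end{center}

These values give $c_n\sim2.9196\,\mu^n$. This differs from the constant $2.67574$ quoted from \cite{Ben} in \cite{LRR}. It agrees with the value recorded by Kot\v e\v sovec in \cite{OEIS}, and with the ratio $c_{26}/\mu^{26}\approx2.92$.

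\end{document}
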